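\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}[1]{\mathcal{#1}}
\newcommand{\teta}{\widetilde{\eta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Subordination from the resolvent identity]
{Subordination for general polynomials from the resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free probability, subordination, conditional expectation, linearization}
\subjclass[2020]{Primary: 46L54}

\begin{document}

\begin{abstract}
Lehner and Szpojankowski computed the conditional expectation of the resolvent
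of a polynomial in free random variables onto the algebra generated by some of
the variables. In a linearization, each of the other variables is replaced by a
scalar matrix, and these matrices solve a system of fixed point equations. We
give a short proof of this theorem from the definition of freeness. The matrices
are defined outright as quotients of two expectations. One resolvent identity
and one induction then yield both the equations and the conditional
expectations. An appendix recovers the description of these objects by mixed
Boolean cumulants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Outline}

Subordination entered free probability with the work of Voiculescu \cite{V93}
and Biane \cite{Biane}. In Biane's form it says that the resolvent of a sum of
two free variables remains a resolvent after conditioning on one summand.
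Voiculescu \cite{V00} extended this to freeness with amalgamation, and
Belinschi, Mai and Speicher \cite{BMS} combined operator-valued subordination
with linearization to compute distributions of polynomials.

Lehner and Szpojankowski \cite{LS} found the conditional expectation of the
resolvent of an arbitrary polynomial onto an arbitrary subset of the variables.
Their proof builds a calculus of derivations and Boolean cumulant functionals on
the free algebra. It rests on the formula for cumulants of products, on the
expression of conditional expectations by Boolean cumulants \cite{LS19}, and on
the expansion of mixed Boolean cumulants over coloured non-crossing partitions
\cite{FMNS,JL}. The same calculus underlies the recent extension to conditionally
free variables \cite{CLS}.

Another proof can be assembled from the operator-valued theory. The most
economical ingredients we know are Haagerup's proof of the additivity of the
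$R$-transform \cite{Haagerup}, its amalgamated version \cite{Aagaard}, and the
passage from expectations to conditional expectations by triangular matrices due
to Belinschi and Bercovici \cite{BB}. Closest to the present paper is Lehner's
version of Haagerup's argument for several summands
\cite[Theorem~3.3]{Lehner}. On this route one first inverts Cauchy transforms in
order to center the resolvents of the summands, and then sums an infinite series
of alternating products. The outcome must still be converted into conditional
expectations and into the equations of \cite{LS}.

We work in the opposite direction, starting from the resolvent $\Psi$ of the
whole linearization. There are three steps.
\begin{enumerate}[(i)]
\item Choose the scalar matrix $F_i$ so that $(a_i-F_i)\Psi$ is centered.
This takes one division.
\item Show by induction on the order in the spectral parameter that
$(a_i-F_i)\Psi$ consists of centered alternating words beginning in the algebra
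of $a_i$.
\item Observe that replacing $a_i$ by $F_i$ changes $\Psi$ by a multiple of this
very term, which the conditional expectation annihilates.
\end{enumerate}
The fixed point equations come out of the induction, so nothing has to be solved
in advance. The proof uses no mixed cumulants, derivations, $R$-transforms or
previous subordination results, and it treats all subsets of variables at once.

The individual ingredients have a history. The use of centered alternating
products is that of \cite{Haagerup,Lehner}. Quotients of expectations like our
$F_i$ serve as approximate subordination functions for sums of random matrices in
the work of Pastur and Vasilchuk \cite{PV} and Kargin \cite{Kargin}. The linear
system \eqref{eq:system} below has the form of the multiple scattering equations
\cite{Lax}. In that language, Proposition~\ref{prop:main}(i) is the condition
defining the coherent potential approximation \cite{Soven}, which Neu and
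Speicher \cite{NS} connected with freeness. Our contribution is the induction
which passes directly from the quotients to the full theorem.

The theorem is stated in the remainder of this introduction.
Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:proof}
contains the proof. Appendix~\ref{app}, which the proof does not use, identifies
our objects with the cumulant expressions of \cite{LS}.

\subsection{Subordination for general polynomials}

Let $a_1,\dots,a_n$ be free elements of a non-commutative probability space
$(\alg{M},\varphi)$. For $I\subseteq[n]=\{1,\dots,n\}$ let $\E_I$ be the
conditional expectation onto the algebra generated by the $a_i$ with $i\in I$.
As in \cite{LS} there are two settings. In the \emph{operator setting} the $a_i$
are self-adjoint elements of a von Neumann algebra. In the \emph{formal setting}
they are the generators of the free algebra, with arbitrary moments. Both are
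described in Section~\ref{ssec:condexp}.

Suppose that a polynomial $P=P(a_1,\dots,a_n)$ of degree $m$ is given together
with a linearization
\begin{equation}\label{eq:lin}
 (1-z^mP)^{-1}=u^t\Psi v,
 \qquad
 \Psi=\Bigl(1-z\sum_{i=1}^n C_ia_i\Bigr)^{-1},
\end{equation}
where $u,v\in\IC^N$ and $C_i\in M_N(\IC[z])$. We write $1$ for identity matrices
and apply $\varphi$ and $\E_I$ to matrices entrywise. Let
$\teta_a(w)=\sum_{k\ge1}\beta_k(a)w^{k-1}$ be the shifted generating function of
the Boolean cumulants of $a$.

\begin{theorem}[{\cite[Theorems~1.3 and~6.12]{LS}}]\label{thm:main}
In either setting the following statements hold.
\begin{enumerate}[(i)]
\item The system
\begin{equation}\label{eq:fix}
 F_i=\teta_{a_i}\Bigl(z\Bigl(1-z\sum_{j\ne i}C_jF_j\Bigr)^{-1}C_i\Bigr),
 \qquad i=1,\dots,n,
\end{equation}
has exactly one solution with $F_i\in M_N(\IC)[[z]]$, namely
\begin{equation}\label{eq:F}
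 F_i=\varphi(a_i\Psi)\,\varphi(\Psi)^{-1}.
\end{equation}
\item Let $I\subseteq[n]$, $J=[n]\setminus I$ and
$H_J=(1-z\sum_{j\in J}C_jF_j)^{-1}$. Then
\begin{equation}\label{eq:condexp}
\begin{aligned}
 \E_I\bigl[(1-z^mP)^{-1}\bigr]
 &=u^t\Bigl(1-z\sum_{i\in I}C_ia_i-z\sum_{j\in J}C_jF_j\Bigr)^{-1}v\\
 &=u^t\Bigl(1-zH_J\sum_{i\in I}C_ia_i\Bigr)^{-1}H_Jv .
\end{aligned}
\end{equation}
In particular,
$\varphi\bigl((1-z^mP)^{-1}\bigr)=u^t\bigl(1-z\sum_{j=1}^nC_jF_j\bigr)^{-1}v$.
\item If the series $\teta_{a_i}$ converge near $0$, then the $F_i$ are analytic
at $0$ and form the only such solution of \eqref{eq:fix}. In the operator setting
this is always the case, and the identities above hold for all $z$ in a
neighbourhood of $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~6.12]{LS} the solution is described as a generating function of
mixed Boolean cumulants. This description follows from \eqref{eq:F}, see
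Proposition~\ref{prop:app}(ii). In the second formula for $\E_I$ in that theorem,
the sum over $J$ is printed with the opposite sign. The sign in
\eqref{eq:condexp} agrees with \cite[Theorem~1.3]{LS}.
\end{remark}

\begin{example}
For $P=a+b$ we can take $N=1$. With $\zeta=1/z$ large, the theorem becomes
Biane's formula $\E_a[(\zeta-a-b)^{-1}]=(\omega(\zeta)-a)^{-1}$, where
\[
 \omega(\zeta)=\zeta-
 \frac{\varphi\bigl(b(\zeta-a-b)^{-1}\bigr)}{\varphi\bigl((\zeta-a-b)^{-1}\bigr)} .
\]
\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-commutative probability spaces}

Let $\alg{M}$ be a unital complex algebra and $\varphi$ a linear functional with
$\varphi(1)=1$. Put $\mathring{x}=x-\varphi(x)$. Fix unital subalgebras
$\alg{A}_1,\dots,\alg{A}_n$, and let $\alg{A}_I$ be the unital algebra generated
by the $\alg{A}_i$ with $i\in I$. In Theorem~\ref{thm:main}, $\alg{A}_i$ consists
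of the polynomials in $a_i$.

A \emph{reduced word} is a product $x_1\cdots x_r$ with $r\ge1$,
$x_s\in\alg{A}_{i_s}\cap\ker\varphi$ and $i_s\ne i_{s+1}$. We call $i_s$ the
\emph{colour} of $x_s$. The subalgebras are \emph{free} if $\varphi$ vanishes on
all reduced words, which we assume from now on.

\begin{notation}
Let $\alg{W}_i$ be the span of the reduced words whose first colour is $i$. Let
$\alg{N}_I$ be the span of the reduced words in which some colour lies outside
$I$. Both spaces are contained in $\ker\varphi$, and
$\alg{W}_j\subseteq\alg{N}_I$ for $j\notin I$. By definition,
\begin{equation}\label{eq:prefix}
 \mathring{x}\,\Bigl(\IC1+\sum_{j\ne i}\alg{W}_j\Bigr)\subseteq\alg{W}_i
 \qquad\text{for }x\in\alg{A}_i .
\end{equation}
\end{notation}

\begin{lemma}\label{lem:module}
The space $\alg{N}_I$ is an $\alg{A}_I$-bimodule.
\end{lemma}

\begin{proof}
Let $i\in I$ and $x\in\alg{A}_i$, and let $w$ be a reduced word with a colour
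outside $I$. If the first colour of $w$ is not $i$, then
$xw=\mathring{x}w+\varphi(x)w\in\alg{N}_I$. Otherwise write $w=x_1w'$ and apply
the first case to $xx_1$ and $w'$. Right multiplication is symmetric.
\end{proof}

\subsection{Conditional expectations}\label{ssec:condexp}

The only algebraic property of the linear map $\E_I$ that we need is
\begin{equation}\label{eq:E}
 \E_I|_{\alg{A}_I}=\mathrm{id},\qquad \E_I|_{\alg{N}_I}=0 .
\end{equation}

In the \emph{operator setting}, $\alg{M}$ is the von Neumann algebra generated by
free self-adjoint elements $a_i$, the state $\varphi$ is faithful and normal, and
$\E_I$ is the $\varphi$-preserving conditional expectation onto the weak closure
of $\alg{A}_I$. For $x\in\alg{N}_I$ and $b\in\alg{A}_I$,
Lemma~\ref{lem:module} gives $\varphi(b\,\E_I[x])=\varphi(bx)=0$. By normality
we may take $b=\E_I[x]^*$ in $\varphi(b\,\E_I[x])=0$, and faithfulness gives
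\eqref{eq:E}.

In the \emph{formal setting}, $\alg{M}=\IC\langle X_1,\dots,X_n\rangle$ and
$a_i=X_i$, and $\varphi$ need not be positive or faithful. The unit and the
reduced words in the letters $X_i^k-\varphi(X_i^k)$, $k\ge1$, form a basis of
$\alg{M}$, because their leading terms run through each monomial once. Hence
$\alg{M}=\alg{A}_I\oplus\alg{N}_I$, and \eqref{eq:E} defines $\E_I$. It preserves
$\varphi$ and is a bimodule map by Lemma~\ref{lem:module}.
Proposition~\ref{prop:app}(iii) shows that it is the map used in \cite{LS}.

\subsection{Boolean cumulants}

The Boolean cumulants are defined by the recurrence
\begin{equation}\label{eq:bool}
 \varphi(x_1\cdots x_r)
 =\sum_{k=1}^r\beta_k(x_1,\dots,x_k)\,\varphi(x_{k+1}\cdots x_r).
\end{equation}
The proof of the theorem only involves $\beta_k(a)=\beta_k(a,\dots,a)$, for which
\eqref{eq:bool} is the identity of power series
\begin{equation}\label{eq:eta}
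 \varphi\bigl(a(1-wa)^{-1}\bigr)=\teta_a(w)\,\varphi\bigl((1-wa)^{-1}\bigr).
\end{equation}

\section{Linearization and conditional expectations}\label{sec:proof}

\subsection{The resolvent identity}

We compute in $M_N(\alg{M})[[z]]$, where every series with constant term $1$ is
invertible. A series \emph{lies in} a subspace $V\subseteq\alg{M}$ if all entries
of all its coefficients belong to $V$. It is \emph{scalar} if it lies in $\IC1$.
The maps $\varphi$ and $\E_I$ act on each entry of each coefficient, so they
commute with left and right multiplication by scalar series.

Let $C_i$ be scalar series and $A_i\in M_N(\alg{A}_i)$. The theorem is the case
$A_i=a_i1$, and general matrices $A_i$ are used only in the appendix. Define
\[
 \Psi=\Bigl(1-z\sum_{i=1}^nC_iA_i\Bigr)^{-1},
 \qquad
 F_i=\varphi(A_i\Psi)\,\varphi(\Psi)^{-1}.
\]
For $I\subseteq[n]$ with complement $J$, put $H_J=(1-z\sum_{j\in J}C_jF_j)^{-1}$
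and
\begin{equation}\label{eq:PsiI}
 \Psi_I=\Bigl(1-z\sum_{i\in I}C_iA_i-z\sum_{j\in J}C_jF_j\Bigr)^{-1}
 =\Bigl(1-zH_J\sum_{i\in I}C_iA_i\Bigr)^{-1}H_J .
\end{equation}
The series $\Psi_I$ lies in $\alg{A}_I$.

\begin{proposition}\label{prop:main}
For all $i\in[n]$ and $I\subseteq[n]$,
\begin{enumerate}[(i)]
\item $\varphi\bigl((A_i-F_i)\Psi_{\{i\}}\bigr)=0$;
\item $\Psi-\Psi_I$ lies in $\alg{N}_I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U_i=(A_i-F_i)\Psi$. By the choice of $F_i$ we have $\varphi(U_i)=0$. Since
$\Psi_I^{-1}-\Psi^{-1}=z\sum_{j\notin I}C_j(A_j-F_j)$, the resolvent identity
reads
\begin{equation}\label{eq:res}
 \Psi=\Psi_I\Bigl(1+z\sum_{j\notin I}C_jU_j\Bigr).
\end{equation}
Take $I=\{i\}$ and multiply on the left by $A_i-F_i$. This gives
\begin{equation}\label{eq:system}
 U_i=K_iS_i,\qquad\text{where}\quad
 K_i=(A_i-F_i)\Psi_{\{i\}},\quad
 S_i=1+z\sum_{j\ne i}C_jU_j .
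\end{equation}
Here $K_i$ lies in $\alg{A}_i$ and $\varphi(S_i)=1$. Centering $K_i$ and then
applying $\varphi$, we obtain
\begin{equation}\label{eq:center}
 U_i=\mathring{K}_iS_i+\varphi(K_i)S_i,
 \qquad
 \varphi(K_i)=-\varphi(\mathring{K}_iS_i).
\end{equation}

We show by induction on $r$ that, modulo $z^r$, every $U_i$ lies in $\alg{W}_i$
and every $\varphi(K_i)$ vanishes. For $r=0$ there is nothing to prove. Assume
the claim for $r$ and compute modulo $z^{r+1}$. Because of the factor $z$, the
series $S_i$ lies in $\IC1+\sum_{j\ne i}\alg{W}_j$. By \eqref{eq:prefix},
$\mathring{K}_iS_i$ lies in $\alg{W}_i$, so its expectation vanishes by freeness.
Now \eqref{eq:center} gives $\varphi(K_i)\equiv0$ and
$U_i\equiv\mathring{K}_iS_i$, which is the claim for $r+1$.

This proves (i). It also shows that $U_j$ lies in
$\alg{W}_j\subseteq\alg{N}_I$ for $j\notin I$, so (ii) follows from
\eqref{eq:res} and Lemma~\ref{lem:module}.
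\end{proof}

Put $\omega_i=zH_{[n]\setminus\{i\}}C_i$. By \eqref{eq:PsiI} we have
$\Psi_{\{i\}}=(1-\omega_iA_i)^{-1}H_{[n]\setminus\{i\}}$, so part (i) is
equivalent to
\begin{equation}\label{eq:cpa}
 \varphi\bigl(A_i(1-\omega_iA_i)^{-1}\bigr)
 =F_i\,\varphi\bigl((1-\omega_iA_i)^{-1}\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $A_i=a_i1$.

(i) The series $\omega_i$ is scalar and has no constant term, so it can be
substituted for $w$ in \eqref{eq:eta}. Comparison with \eqref{eq:cpa} gives
$F_i=\teta_{a_i}(\omega_i)$, which is \eqref{eq:fix}. The right hand side of
\eqref{eq:fix} modulo $z^{r+1}$ depends only on the $F_j$ modulo $z^r$. Hence the
solution is unique.

(ii) Proposition~\ref{prop:main}(ii) and \eqref{eq:E} give $\E_I[\Psi]=\Psi_I$.
Multiplying by $u^t$ and $v$ and using \eqref{eq:PsiI} yields \eqref{eq:condexp}.
The last formula is the case $I=\emptyset$.

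(iii) In the operator setting the Neumann series of $\Psi$ converges in norm for
small $z$. Thus $F_i$, $\Psi_I$ and $\teta_{a_i}$ are analytic at $0$ by
\eqref{eq:F}, \eqref{eq:PsiI} and \eqref{eq:eta}. Since $\E_I$ is bounded, it can
be applied term by term, and the formal identities hold for small $z$.

In the formal setting with convergent $\teta_{a_i}$, the system \eqref{eq:fix}
has the form $F=\Phi(z,F)$, where $\Phi$ is analytic near $(0,F(0))$ and
$\Phi(0,\cdot)$ is constant. The implicit function theorem therefore provides an
analytic solution. In both settings the Taylor series of any analytic solution
is a formal solution, and so equals \eqref{eq:F} by (i). \qed

\begin{remark}
\begin{enumerate}[(i)]
\item The uniqueness argument also shows that each iteration of \eqref{eq:fix}
produces at least one more correct coefficient. This is
\cite[Lemma~6.13]{LS}.
\item Iterating \eqref{eq:system} expands $\Psi$ in alternating products of the
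centered series $C_iK_i$. This is a matrix version of
\cite[Theorem~3.3]{Lehner}, obtained here as a consequence.
\end{enumerate}
\end{remark}

\appendix

\section{Comparison with the Boolean cumulant calculus}\label{app}

In \cite{LS} the matrices $F_i$ and the formal conditional expectation are
introduced through mixed Boolean cumulants. The following proposition shows that
they coincide with ours. Its statements are known from \cite{FMNS,LS19,LS}. We
derive them from Proposition~\ref{prop:main}, so that no result of those papers
is needed.

\begin{proposition}\label{prop:app}
\begin{enumerate}[(i)]
\item[]
\item If $x_p\in\alg{A}_{c(p)}$ for $1\le p\le r$ and $c(1)\ne c(r)$, then
$\beta_r(x_1,\dots,x_r)=0$.
\item The matrices \eqref{eq:F} are
\[
 F_i=\beta_1(a_i)1+\sum_{r\ge1}z^r\sum_{j_1,\dots,j_{r-1}}
 \beta_{r+1}(a_i,a_{j_1},\dots,a_{j_{r-1}},a_i)\,C_{j_1}\cdots C_{j_{r-1}}C_i .
\]
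In the notation of \cite{LS} this reads $F_i=\beta^\delta_{X_i}(X_i\Psi)$.
\item In the formal setting, let $J=[n]\setminus I$, $x_s\in\alg{A}_J$ and
$y_s\in\alg{A}_I$. Then
\[
 \E_I[x_1y_1\cdots y_{r-1}x_r]
 =\sum y_{s_1}\cdots y_{s_k}
 \prod_{l=0}^{k}\beta_{2(s_{l+1}-s_l)-1}
 (x_{s_l+1},y_{s_l+1},\dots,x_{s_{l+1}}),
\]
where the sum runs over $k\ge0$ and $0=s_0<s_1<\dots<s_{k+1}=r$. Thus $\E_I$ is
the unital $\alg{A}_I$-bimodule map defined by this formula in
\cite[Definition~4.5]{LS}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $N=r+1$, $C_i=1$ and $A_i=\sum_{p:\,c(p)=i}x_pe_{p,p+1}$, where $e_{p,q}$
are the matrix units. Then $\Psi$ is upper triangular, with
$\Psi_{p,q}=z^{q-p}x_p\cdots x_{q-1}$ for $p\le q$. By \eqref{eq:bool}, the
solution of $F_i\varphi(\Psi)=\varphi(A_i\Psi)$ has the entries
\begin{equation}\label{eq:path}
 (F_i)_{p,q}=z^{q-p-1}\beta_{q-p}(x_p,\dots,x_{q-1})
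 \qquad\text{for }p<q\text{ and }c(p)=i,
\end{equation}
and its other entries are zero. Let $i=c(1)$ and let $e$ be the last basis vector
of $\IC^N$. Since $c(r)\ne i$, we have $A_ie=0$ and hence
$(1-\omega_iA_i)^{-1}e=e$. Applying \eqref{eq:cpa} to $e$ gives $F_ie=0$. The
first entry of this vector is $z^{r-1}\beta_r(x_1,\dots,x_r)$.

(ii) Expand $\Psi$ into words. The recurrence \eqref{eq:bool} says that
\[
 \varphi(a_i\Psi)=\Bigl(\sum_{r\ge0}z^r\sum_{j_1,\dots,j_r}
 \beta_{r+1}(a_i,a_{j_1},\dots,a_{j_r})\,C_{j_1}\cdots C_{j_r}\Bigr)\varphi(\Psi).
\]
By (i), the terms with $r\ge1$ and $j_r\ne i$ vanish.

(iii) The basis in Section~\ref{ssec:condexp} shows that a centered element of
$\alg{A}_I$ is a combination of reduced words with colours in $I$, and likewise
for $J$. Hence $\alg{A}_J$ and $\alg{A}_I$ are free, and every reduced word for
this pair which has a letter from $\alg{A}_J$ belongs to $\alg{N}_I$. Apply the
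construction in (i) to this pair and to the sequence $x_1,y_1,\dots,x_r$, so that
$N=2r$. Write $A_J,A_I,F_J,F_I$ for the resulting matrices.
Proposition~\ref{prop:main}(ii) gives
\[
 z^{2r-1}\,\E_I[x_1y_1\cdots x_r]=\E_I[\Psi_{1,2r}]
 =\bigl((1-zA_I-zF_J)^{-1}\bigr)_{1,2r}.
\]
The only possible nonzero entries of $A_I$ are $y_s$ at $(2s,2s+1)$. By
\eqref{eq:path} and (i), those of $F_J$ are
$z^{2t-2s}\beta_{2t-2s+1}(x_s,y_s,\dots,x_t)$ at $(2s-1,2t)$, for $s\le t$. The
Neumann series of the right hand side is therefore a sum over the paths
\[
 1\to2s_1\to2s_1+1\to2s_2\to\dots\to2s_k+1\to2r ,
\]
and the weight of such a path is $z^{2r-1}$ times the corresponding term of the
stated formula.
\end{proof}

\end{document}
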